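\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{conclusion*}{Conclusion}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Spin}{\mathsf{Spin}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\thetable}{\Roman{table}}

\begin{document}

\title[Toral Rank in Low Cohomogeneity]{On the toral rank of manifolds\\ of low cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Halperin's toral rank conjecture for all closed cohomogeneity one manifolds, for simply connected rationally elliptic manifolds of cohomogeneity two and three, and for simply connected polar manifolds with flat or spherical sections.
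\end{abstract}

\maketitle

\section*{Introduction}

A space on which a large torus acts freely should have a large amount of cohomology. The toral rank conjecture of Halperin \cite{H85} makes this expectation precise. It says that if $T^r$ acts on a finite complex $X$ almost freely, that is, with finite isotropy groups, then
$$h(X):=\dim H^*(X;\Q)\ \ge\ 2^r .$$
We say that a closed manifold $M$ \emph{satisfies the toral rank conjecture} if this inequality holds for every continuous almost free torus action on every finite complex homotopy equivalent to $M$. When $M$ is simply connected we also allow all simply connected finite complexes of the same rational homotopy type, and we write $\rk_0(M)$ for the largest $r$ which occurs.

The conjecture is open in general, even for rationally elliptic spaces. It is known for homogeneous spaces, for K\"ahler manifolds and for two-step nilmanifolds (see \cite[Ch.~7]{FOT} and \cite{DS}). More recently, Amann and Zoller \cite{AZ} proved it for formal elliptic spaces and, using a theorem of Walker \cite{Wa}, for actions whose Borel construction is formal.

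After homogeneous spaces, it is natural to consider manifolds on which a compact connected Lie group $G$ acts with small cohomogeneity $c=\dim M/G$. Simply connected cohomogeneity one manifolds are elliptic by \cite{GH}, and their equivariant cohomology was determined in \cite{GM} and \cite{CGHM}. When both normal spheres are odd dimensional, they were shown in \cite{AGZ} to have pure Sullivan models, and this implies the conjecture for them. In cohomogeneity two there are elliptic examples which are neither pure nor formal. Notice that the torus in the conjecture need have nothing to do with $G$. It does not have to lie in $G$, commute with $G$, or act smoothly.

\begin{main}\label{A}
Let a compact connected Lie group act smoothly on a closed connected manifold $M$. Then $M$ satisfies the toral rank conjecture in each of the following cases.
\begin{enumerate}
\item The action has cohomogeneity one.
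\item $M$ is simply connected and rationally elliptic, and the action has cohomogeneity at most three.
\item $M$ is simply connected, and the action is polar with sections of constant non-negative curvature.
\end{enumerate}
Moreover, if $M$ is simply connected, then the ratio
$$\rho(M)=h(M)/2^{\delta(M)},\qquad \delta(M)=\dim\pi_{\rm odd}(M)\otimes\Q-\dim\pi_{\rm even}(M)\otimes\Q,$$
has the lower bounds in Table \ref{t:bounds}, and all of these are attained.
\end{main}

{\renewcommand{\arraystretch}{1.5}
\begin{table}[!h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
Action & $c\le 1$ & $c=2$ & $c=3$ & polar as in (3), any $c$\\
\hline\hline
$\rho(M)\ge$ & $1$ & $3/4$ & $9/16$ & $1$\\
\hline
\end{tabular}
\end{center}
\vspace{0.1cm}
\caption{Sharp bounds for simply connected elliptic $G$-manifolds.}\label{t:bounds}
\end{table}}

Part (1) makes no assumption on the fundamental group or on orientability. In part (2), ellipticity is automatic in cohomogeneity two if $M$ has invariant metrics of almost non-negative curvature \cite{GWY}. It is automatic in cohomogeneity three if $M$ has an invariant metric of non-negative curvature and all slice representations are polar \cite{KR}. The bounds on $\rho$ also pass to products and quotients.

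\begin{cor*}
Let $M$ be a product of closed simply connected manifolds, each of which is homogeneous, of cohomogeneity one, or polar as in {\rm(3)}. Then every quotient of $M$ by a smooth free action of a compact connected Lie group satisfies the toral rank conjecture.
\end{cor*}

In cohomogeneity one we can say more. Recall that a Sullivan algebra $(\Lambda V,d)$ is \emph{pure} if $dV^{\rm even}=0$ and $dV^{\rm odd}\subset\Lambda V^{\rm even}$.

\begin{main}\label{B}
Let $M$ be a closed simply connected cohomogeneity one manifold with group diagram $G\supset K^-,K^+\supset H$. Then $M$ has a pure minimal model, and
$$\rk_0(M)=\delta(M)=\begin{cases}\rank G-\rank H+1&\text{if }\rank K^-=\rank K^+=\rank H,\\ \rank G-\rank H-1&\text{otherwise.}\end{cases}$$
\end{main}

Since the Hilali conjecture $h(M)\ge\dim\pi_*(M)\otimes\Q$ holds for pure elliptic spaces (see \cite{HM}), it follows for these manifolds as well.

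We do not remove the ellipticity assumption in part (2). Our argument also stops at cohomogeneity three, because it needs $\rho\ge1/2$, and this inequality fails in cohomogeneity four.

The paper has two sections. In the first we show that $\rho\ge 1/2$ is enough for the conjecture. We then use a localization theorem of Allday to replace $M$ by a principal bundle over an orbifold of dimension at most $c$. In the second section we estimate the cohomology of this bundle for each kind of action in turn, and record the outcome at the end of each subsection.

\section{Basic Tools}

Cohomology has rational coefficients unless we say otherwise. We write $X_K$ for the Borel construction of a $K$-space $X$, and $K_0$ for the identity component of $K$. Our reference for Sullivan models is \cite{FHT}.

\subsection{Elliptic Sullivan algebras}

The fixed point sets below need not be simply connected, or even nilpotent. For this reason we work with minimal models rather than homotopy groups, and we allow generators of degree one. A Sullivan algebra $(\Lambda V,d)$ is \emph{elliptic} if $V$ and its cohomology are finite dimensional. We then let $h$ be the dimension of the cohomology, and put
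$$\delta=\dim V^{\rm odd}-\dim V^{\rm even},\qquad \rho=h/2^\delta .$$
These numbers do not change on passing to the minimal model. We use the same notation for a connected space whose minimal model is elliptic, which agrees with the introduction for simply connected spaces. The ratio $\rho$ is multiplicative, and it equals $1$ for an exterior algebra with zero differential.

We need the following results of Halperin \cite{H77}.
\begin{enumerate}
\item[(H1)] An elliptic Sullivan algebra has $\delta\ge0$. If $\delta=0$, then its minimal model is pure and formal.
\item[(H2)] Its cohomology satisfies Poincar\'e duality, with top degree $\sum|y|-\sum(|x|-1)$. Here $y$ and $x$ run over the odd and the even generators.
\item[(H3)] A finitely generated minimal Sullivan algebra is elliptic if and only if its associated pure algebra is elliptic.
\end{enumerate}

Let $\Nil$ denote the Heisenberg manifold. Its model is $\Lambda(a,b,e)$, with generators of degree one, $da=db=0$ and $de=ab$. Its Betti numbers are $1,2,2,1$.

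\begin{lem}\label{list}
An elliptic minimal Sullivan algebra whose cohomology has top degree $n\le3$ is the model of one of
$$\mathrm{pt};\qquad S^1;\qquad S^2,\ T^2;\qquad S^3,\ S^1\times S^2,\ T^3,\ \Nil .$$
\end{lem}

\begin{proof}
Let $k=\dim V^1$. By minimality the associated pure differential vanishes on $V^1$. Hence the quotient by the ideal of $V^1$ is elliptic by (H3), and its top degree is $n-k$ by (H2). This quotient has no generators of degree one, so by duality it is the model of a point, $S^2$ or $S^3$.

In the first case we have the cochain algebra of a nilpotent Lie algebra of dimension at most three, which is abelian or Heisenberg. In the other cases $k=0$, except that $k=1$ is possible for $S^2$. Then there are generators $a,x,y$ of degrees $1,2,3$. The nilpotence condition on a Sullivan algebra excludes the terms $ax$ in $dx$ and $ay$ in $dy$, and we obtain $S^1\times S^2$.
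\end{proof}

\subsection{The last factor of two}

The next lemma shows that we can afford to lose a factor of two when estimating $h$. It combines the bound $r\le\delta$ of Allday and Halperin \cite{AH} with Walker's theorem \cite{Wa}: a nonzero graded module $N$ of finite length over $R=\Q[t_1,\dots,t_r]$ has $\dim\Tor^R(N,\Q)\ge2^r$. This use of Walker's theorem follows \cite{AZ}.

\begin{lem}\label{half}
Let $M$ be a closed manifold with a finite cover $\widehat M$ which is nilpotent and elliptic. If $h(M)\ge2^{\delta(\widehat M)-1}$, then $M$ satisfies the toral rank conjecture.
\end{lem}

\begin{proof}
After passing to a further cover, we may assume that $\widehat M\to M$ is regular, with group $\Gamma$. Let $T=T^r$ act almost freely on a finite complex $X$ as in the introduction, and let $\widehat X$ be the corresponding cover. Replacing $T$ by a finite cover, we lift the action to an almost free action on $\widehat X$ which commutes with $\Gamma$.

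The space $\widehat X_T$ has finite dimensional cohomology \cite[Thm.~2.1]{AZ}. It has a model $(R\otimes\Lambda V,D)$, where $R=H^*(BT)$ and $\Lambda V$ is the minimal model of $\widehat M$. So (H1) gives $\delta(\widehat M)-r\ge0$. If this inequality is strict, the hypothesis gives $h(M)\ge2^r$.

Suppose then that $r=\delta(\widehat M)$, so that $\widehat X_T$ is formal by (H1). The Koszul complex $H^*(\widehat X_T)\otimes\Lambda(s_1,\dots,s_r)$, with $ds_i=t_i$, is then a model of $\widehat X$. This complex is also the $E_2$ page of the spectral sequence of $T\to\widehat X\to\widehat X_T$, which therefore degenerates at $E_3$. The spectral sequence of $T\to X\to X_T$ is its $\Gamma$-invariant part, and so degenerates at $E_3$ too. Thus
$$h(M)=\dim\Tor^R(H^*(X_T),\Q)\ge2^r.\qedhere$$
\end{proof}

\subsection{The fixed set of a maximal isotropy torus}\label{fixed}

Let a compact connected Lie group $G$ act smoothly, not necessarily effectively, on a closed connected manifold $M$ with cohomogeneity $c$. Fix an invariant metric, and let $\nu_y$ be the normal space to the orbit at $y$. Let $s$ be the largest rank of an isotropy group, and put
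$$\kappa=\rank G-s .$$
Among the points whose isotropy group has rank $s$, choose $x$ with $\dim G_x$ maximal. Let $S$ be a maximal torus of $G_x$, and let $F$ be the component of the fixed set $M^S$ through $x$. The centralizer $Z$ of $S$ in $G$ is connected, so $K=Z/S$ is a compact connected group of rank $\kappa$ acting on $F$.

For $y\in F$, the torus $S$ is both maximal and central in $Z_y$, and hence $(Z_y)_0=S$. So $K$ acts almost freely, and
$$O=F/K$$
is a closed connected orbifold. Taking $S$-fixed vectors in $T_yM=\mathfrak g/\mathfrak g_y\oplus\nu_y$ gives the orthogonal splitting
\begin{equation}\label{split}
T_yF=T_y(Ky)\oplus\nu_y^S .
\end{equation}

Call $y\in F$ \emph{generic} if the dimension of the $G$-isotropy groups is constant near $y$ in $F$. Such points are open and dense. If $y$ is generic and $v\in\nu_y^S$ is small, then $\exp(v)\in F$ has isotropy group $(G_y)_v$, which must contain $(G_y)_0$. Therefore
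\begin{equation}\label{generic}
\nu_y^S=\nu_y^{(G_y)_0}\qquad\text{for generic }y .
\end{equation}

\begin{lem}\label{dim}
We have $\dim O\le c$. If equality holds, then all isotropy groups of $G$ have rank $s$.
\end{lem}

\begin{proof}
Let $y$ be generic. The group $(G_y)_0$ acts on $\nu_y$ with cohomogeneity $c$, and by \eqref{split} and \eqref{generic} its fixed subspace has dimension $\dim O$. This gives the inequality. In the case of equality $(G_y)_0$ acts trivially on $\nu_y$. The principal isotropy group then has rank $s$, and hence so do all the others.
\end{proof}

The map $F_K\to O$ is an isomorphism in cohomology, so both spaces have the same minimal model $\cM_O$. Let $\Lambda W$ be the minimal model of $F$. Since $BK$ is simply connected, $F_K$ has a model $(H^*(BK)\otimes\Lambda W,D)$. Adjoining odd generators to kill the $\kappa$ polynomial generators of $H^*(BK)$ gives back a model of $F$. It follows that $F$ has a model
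\begin{equation}\label{model}
\big(\cM_O\otimes\Lambda(p_1,\dots,p_\kappa),\,d\big),
\end{equation}
where the $p_i$ have odd degree and the cocycles $dp_i\in\cM_O$ represent the characteristic classes of $F\to O$. Whenever one of these classes vanishes, we can correct $p_i$ by an element of $\cM_O$ and split it off as an exterior factor.

Two theorems compare $F$ with $M$. The first is Borel's inequality $h(F)\le h(M^S)\le h(M)$. The second is due to Allday (\cite{Al}, see also \cite[Sec.~3.3]{AP}): if a torus acts smoothly on a closed simply connected elliptic manifold $M$, then every component $F$ of its fixed set has an elliptic minimal model, and $\delta(F)=\delta(M)$. In that case $W$ is finite dimensional, so $\cM_O$ is elliptic, and
\begin{equation}\label{compare}
\delta(M)=\delta(F)=\kappa+\delta(O),\qquad\qquad \rho(M)\ge\rho(F).
\end{equation}

Finally, suppose in addition that $\dim O\le3$. Then only the characteristic classes of degree two can be nonzero. After a change of basis, \eqref{model} is the tensor product of an exterior algebra with
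\begin{equation}\label{B:def}
B=\big(\cM_O\otimes\Lambda(u_1,\dots,u_m),\,d\big),
\end{equation}
where $|u_i|=1$ and the classes $[du_i]\in H^2(O)$ are linearly independent. In particular $\rho(M)\ge\rho(F)=\rho(B)$.

\section{Estimating the Betti Numbers}

We now prove the results of the introduction, keeping the notation of Subsection \ref{fixed}. For simply connected manifolds, Lemma \ref{half} reduces Theorem \ref{A} to the bounds in Table \ref{t:bounds}.

\subsection{Actions of cohomogeneity one}\label{one}

Suppose $c\le1$. Then $O$ is a point, an interval or a circle, so all characteristic classes in \eqref{model} vanish. Whatever the fundamental group of $M$ may be, we get
\begin{equation}\label{c1}
h(M)\ge h(F)=2^\kappa h(O)\ge2^\kappa .
\end{equation}
If $M$ is simply connected, then it is elliptic \cite{GH}, and \eqref{compare} gives $\rho(M)\ge1$ and $\delta(M)\le\kappa+1$.

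Now let $c=1$ and let $\pi_1(M)$ be arbitrary. By \eqref{c1} and Lemma \ref{half}, it suffices to find a nilpotent elliptic finite cover with $\delta(\widehat M)\le\kappa+1$. Let $H$ be the principal isotropy group. By Mostert's theorem \cite[IV.8]{Br}, either $M$ is the mapping torus of a right translation of $G/H$ by an element of $N(H)$, or
\begin{equation}\label{decomp}
M= G\times_{K^-}D^{\ell_-+1}\ \cup\ G\times_{K^+}D^{\ell_++1},\qquad K^\pm/H=S^{\ell_\pm}.
\end{equation}

In the first case some power of the translation comes from $N(H)_0$, so $M$ is finitely covered by $S^1\times G/H_0$. This space is nilpotent and elliptic with $\delta=\kappa+1$. If \eqref{decomp} holds with $\ell_-=\ell_+=0$, then unfolding the two interval bundles gives a double cover which is a mapping torus of this kind, with the same $\kappa$.

In the remaining case we may assume $\ell_+\ge1$. The orbit $G/K^+$ then has codimension at least two, so $\pi_1(G/K^-)\to\pi_1(M)$ is onto. Hence the image of $\pi_1(G)$ has finite index in $\pi_1(M)$. We can therefore choose a central torus $C=T^j\subset G$, possibly trivial, such that $\pi_1(C)\to\pi_1(M)$ is injective with image of finite index. Let $\widehat M$ be the corresponding cover.

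The action of $C$ lifts to $\widehat M$, and its orbit maps induce isomorphisms on $\pi_1$. These factor through the torsion free groups $\pi_1(C/C_y)$, which forces $C_y=1$ for all $y$. So $\widehat M\to M'=\widehat M/C$ is a principal bundle. Its homotopy sequence shows that $M'$ is simply connected and that $\pi_2(M')\to\pi_1(C)$ is zero. Hence $\widehat M\cong T^j\times M'$. A finite cover of $G$ acts on $\widehat M$, commuting with $C$. It acts on $M'$ with cohomogeneity one and with largest isotropy rank $s+j$. By the simply connected case,
$$\delta(\widehat M)=j+\delta(M')\le j+(\kappa-j)+1=\kappa+1 .$$

\begin{conclusion*}
Every closed cohomogeneity one manifold satisfies the toral rank conjecture. If $M$ is simply connected and $c\le1$, then $\rho(M)\ge1$.
\end{conclusion*}

\subsection{Actions of cohomogeneity two}\label{two}

Let $M$ be simply connected and elliptic with $c=2$. By Lemmas \ref{list} and \ref{dim}, $\cM_O$ is the model of a point, $S^1$, $S^2$ or $T^2$. If $m=0$ in \eqref{B:def}, then $\rho(B)$ is $1$, $1$, $2$ or $1$, respectively. Otherwise $m=1$ and the base has the model of $S^2$ or $T^2$. Over $S^2$ the algebra $B$ is a model of $S^3$, so $\rho(B)=1$. Over $T^2$ it is the model of $\Nil$, so $\rho(B)=6/8$.

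\begin{conclusion*}
A simply connected elliptic manifold of cohomogeneity two has $\rho(M)\ge3/4$.
\end{conclusion*}

\subsection{Actions of cohomogeneity three}\label{three}

Let $M$ be simply connected and elliptic with $c=3$. Four more models are now possible for $O$. For $S^3$ and $S^1\times S^2$, the algebra $B$ is a model of a product of spheres, and $\rho(B)\ge1$.

Next suppose $\cM_O=\Lambda E$ is the model of $T^3$, and let $U$ be the span of the $u_i$. Then $0\le m\le3$, and $B$ satisfies Poincar\'e duality in dimension $\delta(B)=3+m$. We have $b_1(B)=3$. For $m\ge1$ we compute $b_2(B)$ from the splitting $B^2=\Lambda^2E\oplus(E\otimes U)\oplus\Lambda^2U$. The first summand contributes $3-m$. The differential maps the second onto $\Lambda^3E$, so it contributes $3m-1$. On the third the differential is injective. Thus $b_2(B)=2m+2$. Duality and the vanishing of the Euler characteristic give the other Betti numbers, which are listed in Table \ref{t:torus}.

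{\renewcommand{\arraystretch}{1.3}
\begin{table}[!h]
\begin{center}
\begin{tabular}{|c||l|c|c|}
\hline
$m$ & Betti numbers of $B$ & $h(B)$ & $\rho(B)$\\
\hline\hline
$0$ & $1,3,3,1$ & $8$ & $1$\\
$1$ & $1,3,4,3,1$ & $12$ & $3/4$\\
$2$ & $1,3,6,6,3,1$ & $20$ & $5/8$\\
$3$ & $1,3,8,12,8,3,1$ & $36$ & $9/16$\\
\hline
\end{tabular}
\end{center}
\vspace{0.1cm}
\caption{The algebras $B$ over $T^3$.}\label{t:torus}
\end{table}}

We are left with $\Nil$, and we claim that it does not occur. Suppose it does. Then $\dim O=3=c$, so all isotropy groups have rank $s$ by Lemma \ref{dim}. By our choice of $x$, the orbit $Gx$ has the smallest dimension of all orbits. Put $L=(G_x)_0$. We distinguish two cases, according to how $L$ acts on $\nu=\nu_x$.

First assume that $L$ acts trivially. Then all orbits have the same dimension, and $\nu_y\subset T_yF$ for every $y\in F$. The equivariant map
$$\Phi:G\times_ZF\to M,\qquad [g,y]\mapsto gy,$$
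is therefore a submersion, and hence a fiber bundle. Since $\dim F=\dim Z-s+c$ and $\dim M=\dim G-\dim L+c$, its fibers have dimension $\dim L-s$. The group $L$ acts on $\Phi^{-1}(x)$. If $gy=x$, then $gSg^{-1}$ is a maximal torus of $L$. The stabilizer of $[g,y]$ in $L$ is the centralizer of this torus, which is the torus itself. By dimension, the components of $\Phi^{-1}(x)$ are thus copies of the flag manifold $L/S$, which is simply connected. As $M$ is simply connected and $G\times_ZF$ is connected, the fiber is connected and $G\times_ZF$ is simply connected. So is its orbit space $O$ under the connected group $G$ \cite[II.6]{Br}. This contradicts $b_1(\Nil)=2$.

Now assume that $L$ acts nontrivially on $\nu$. All isotropy groups of this representation have rank $s=\rank L$, so every orbit meets $\nu^S$. For $v\in\nu^S$, the map $\mathfrak l\to\nu$, $\xi\mapsto\xi v$, is $S$-equivariant and vanishes on $\mathfrak l^S=\mathfrak s$. Its image is therefore orthogonal to $\nu^S$. In other words, the representation is polar with section $\nu^S$. By Dadok's theorem \cite{Da}, the stabilizer of the section acts on it as the Weyl group of a symmetric space. This Weyl group is nontrivial because the representation is. So some $n\in L$ acts on $\nu^S$ as a reflection in a hyperplane.

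The element $n$ normalizes the pointwise stabilizer of $\nu^S$ in $L$, in which $S$ is a maximal torus. Multiplying $n$ by an element of that stabilizer, we may assume that $n$ normalizes $S$. Then $n$ fixes $x$, preserves $F$ and normalizes $Z$. It induces an isometry of $O$, and by \eqref{split} this isometry is a reflection in the orbifold chart at $x$. Since $H^3(O)\ne0$, the orbifold $O$ is orientable, and so $n$ acts on $H^3(O)$ by $-1$.

On the other hand, $n$ induces an automorphism of the model $\Lambda(a,b,e)$. Let $\Delta$ be its determinant on the span of $a$ and $b$. Because $de=ab$, it sends $e$ to $\Delta e$ modulo this span. It therefore multiplies the top class $abe$ by $\Delta^2>0$. This contradiction proves the claim.

\begin{conclusion*}
A simply connected elliptic manifold of cohomogeneity three has $\rho(M)\ge9/16$. This completes the proof of part (2) of Theorem \ref{A}.
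\end{conclusion*}

\subsection{Polar actions}\label{polar}

An isometric action is \emph{polar} if some complete immersed submanifold, called a section, meets every orbit and does so orthogonally. Sections are totally geodesic. The tangent space at $y$ of a section through $y$ meets every orbit of $(G_y)_0$ in $\nu_y$ \cite[Sec.~1]{GZ}. Suppose that $M$ is simply connected and that the sections have constant curvature $k\ge0$. Then $M$ is elliptic by \cite[Thm.~C]{GZ}.

By \eqref{split}, the spaces $\nu_y^S$ form a connection for the action of $K$ on $F$. We claim that it is flat. Let $y$ be generic, and let $\Sigma$ be a small piece of a section through $y$. By \eqref{generic} we have $\nu_y^S\subset T_y\Sigma\subset\nu_y$, and hence $T_y\Sigma\cap T_yF=\nu_y^S$. Since $\Sigma$ and $F$ are totally geodesic, $\Sigma\cap F$ is near $y$ a totally geodesic submanifold of dimension $\dim O$. It is orthogonal to the orbits, so it is an integral manifold of the connection, and it has constant curvature $k$. Generic points are dense, so the connection is flat everywhere and $O$ has constant curvature $k$.

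By Chern--Weil theory for almost free actions, the characteristic classes in \eqref{model} now vanish. Hence $\rho(F)=\rho(O)$. If $k>0$ and $\dim O\ge2$, then $O$ is a finite quotient of a round sphere. It has the cohomology of a point or a sphere, and $\rho(O)\ge1$.

Otherwise $O$ is flat, and so it is the quotient of a flat torus by a finite group $\Gamma$. Let $E$ be the space of parallel one-forms on this torus, and write $E=E^\Gamma\oplus E'$ as a $\Gamma$-module. The algebra
$$(\Lambda E)^\Gamma=\Lambda(E^\Gamma)\otimes A,\qquad A=(\Lambda E')^\Gamma,$$
with zero differential, is a real model of $O$. Thus $\rho(O)=\rho(A)$, and the minimal model of $A$ is formal and elliptic, with no generators of degree one.

By a theorem of F\'elix and Halperin \cite{FH}, such a model has the form $\Lambda Y\otimes\Lambda(z_1,\dots,z_q)$, where $dY=0$, the $z_i$ are odd, and the $f_i=dz_i$ form a regular sequence in $\Lambda Y$. So $A=\Lambda Y/(f_1,\dots,f_q)$. Let $x_j$ be the even generators in $Y$, and let $l=\dim Y^{\rm odd}$. The Hilbert series of $A$ has a finite nonzero value at $1$, so there are exactly $q$ of the $x_j$. It follows that
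$$\delta(A)=l,\qquad h(A)=2^l\,\prod|f_i|\Big/\prod|x_j| .$$
The last quotient is the dimension of the complete intersection obtained from $A$ by setting the odd generators equal to zero. So it is at least $1$.

\begin{conclusion*}
A closed simply connected polar manifold with flat or spherical sections has $\rho(M)\ge1$. This proves part (3) of Theorem \ref{A}.
\end{conclusion*}

\subsection{Quotients and principal bundles}\label{examples}

Let a compact connected Lie group $J$ act smoothly and freely on a closed simply connected elliptic manifold $M$. Then $M/J$ is simply connected and elliptic, with $\delta(M/J)=\delta(M)-\rank J$. The spectral sequence of the bundle gives $h(M)\le2^{\rank J}h(M/J)$. Hence $\rho(M/J)\ge\rho(M)$. Since $\rho$ is multiplicative, the Corollary follows from Subsections \ref{one} and \ref{polar} and Lemma \ref{half}.

Passing to a principal bundle can decrease $\rho$, and this gives the extremal examples. Let $\SU(2)$ act on $S^3=\mathbb R^3\cup\{\infty\}$ by rotations. Choose a smooth $\SU(2)^2$-equivariant map $S^3\times S^3\to S^6=\mathbb R^6\cup\{\infty\}$ of degree one, by smoothing the map which collapses $S^3\vee S^3$. The action on $S^6$ lifts to the principal $\Spin(6)$-bundle $\Spin(7)\to S^6$. For each pair $i<j$, pull this bundle back to $(S^3)^c$ using the $i$-th and $j$-th factors. Let $P_c$ be the fiber product of these bundles.

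The manifold $P_c$ is simply connected and elliptic, and $\SU(2)^c\times\Spin(6)^{\binom c2}$ acts on it with orbit space a cube of dimension $c$. The only nonzero rational characteristic class of $S^6$ is its Euler class. So the model of $P_c$ is the tensor product of an exterior algebra with
$$\Lambda(x_i,z_{ij}),\qquad |x_i|=3,\quad dx_i=0,\quad dz_{ij}=x_ix_j .$$
Apart from its grading, this is the cochain algebra of the free two-step nilpotent Lie algebra on $c$ generators. We found above that its cohomology has dimension $6$ for $c=2$ and $36$ for $c=3$. For $c=4$ the dimension is $420$ \cite{GKT}.

\begin{conclusion*}
The bounds in Table \ref{t:bounds} are attained by $S^3$, $P_2$, $P_3$ and $S^3$, respectively, which finishes the proof of Theorem \ref{A}. In cohomogeneity four, $\rho(P_4)=420/1024<1/2$.
\end{conclusion*}

\subsection{The model in cohomogeneity one}

Let $M$ be simply connected with $c=1$. Then $M$ has the form \eqref{decomp}, and $\ell_\pm\ge1$ because $M$ has no connected double cover. A maximal torus of $G$ has only finitely many isotropy algebras on $M$, each of dimension at most $s$. So it contains a torus $T$ of rank $\kappa$ which acts almost freely.

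Suppose first that $K^-$, $K^+$ and $H$ do not all have the same rank. Since $K^\pm/H$ are spheres, we have $s=\rank H+1$. By Lemma \ref{dim}, $O$ is a point, and \eqref{compare} gives $\delta(M)=\kappa$. Then $\delta(M_T)=0$, so $M_T$ has a pure minimal model by (H1). We obtain a model of $M$ by adjoining generators of degree one whose differentials are generators of degree two. This model is again pure, and hence so is the minimal model of $M$. The action of $T$ shows that $\rk_0(M)\ge\delta(M)$.

Suppose next that the three ranks agree. Then $\ell_\pm$ are even, so both singular orbits have codimension at least three. By transversality they are simply connected, and it follows that $K^\pm$ and $H$ are connected. In this situation the Mayer--Vietoris sequence of \eqref{decomp} was used in \cite[Thm.~1.2]{CGHM} to show that
$$H^*(M_G)\cong I\otimes\Lambda(z),\qquad I=H^*(BK^-)\cap H^*(BK^+)\subset H^*(BH),$$
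with $z$ of odd degree $2n-1$. The ring $I$ consists of the invariants in $H^*(BS)$ of the group generated by the Weyl groups of $K^\pm$. That group lies in $N(S)/Z$, so it is a finite reflection group. By Chevalley's theorem $I$ is a polynomial ring on $s$ generators.

Thus $I\otimes\Lambda(z)$ is the minimal model of $M_G$. If $H^*(G)=\Lambda P$, then $M$ has a model $I\otimes\Lambda(z)\otimes\Lambda P$. We have $dP\subset I$ for degree reasons, so this model is pure, and $\delta(M)=\kappa+1$. Likewise $M_T$ has a model $H^*(BT)\otimes I\otimes\Lambda(z)\otimes\Lambda P$, of which $\Lambda(z)$ is a tensor factor. Adjoin one more variable $t$ of degree two and set $dz=t^n$. The cohomology stays finite dimensional. By Halperin's realization theorem (see \cite[Prop.~7.17]{FOT}), a torus of rank $\kappa+1$ therefore acts almost freely on a finite complex with the rational homotopy type of $M$.

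In both cases the opposite inequality $\rk_0(M)\le\delta(M)$ was seen in the proof of Lemma \ref{half}.

\begin{conclusion*}
A closed simply connected cohomogeneity one manifold is pure. Its rational toral rank is $\kappa+1$ if all isotropy groups have the same rank, and $\kappa$ otherwise. This is Theorem \ref{B}.
\end{conclusion*}

\end{document}
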